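\documentclass[a4paper,11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[scale=0.75,hcentering]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Open Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tens}[1]{\boldsymbol{#1}}
\newcommand{\matr}[1]{\mathbf{#1}}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sym}{\mathbf{Sym}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\Ess}{\operatorname{Ess}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Mthree}{M_{3,\RR}}
\newcommand{\Be}{B_{ec}}
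\newcommand{\Bd}{B_{dc}}
\newcommand{\tT}{\tens{T}}
\newcommand{\tR}{\tens{R}}
\newcommand{\tP}{\tens{P}}
\newcommand{\tS}{\tens{S}}
\newcommand{\va}{\boldsymbol{a}}
\newcommand{\vb}{\boldsymbol{b}}
\newcommand{\vc}{\boldsymbol{c}}
\newcommand{\ve}{\boldsymbol{e}}
\newcommand{\vh}{\boldsymbol{h}}
\newcommand{\vp}{\boldsymbol{p}}
\newcommand{\vq}{\boldsymbol{q}}
\newcommand{\vu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\vw}{\boldsymbol{w}}
\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\vy}{\boldsymbol{y}}
\newcommand{\vz}{\boldsymbol{z}}

\title[Improved Bounds and Linear Growth for the Comon Rank Gap]
{Improved Upper Bounds and Linear Growth for the Comon Rank Gap of
Real Symmetric Third-Order Tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a nonzero real symmetric third-order tensor $\tT$, let $\Delta(\tT)$
be its symmetric rank minus its CP rank, let $d$ be its essential
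dimension, and let $e$ be its CP rank minus $d$. Li recently bounded
$\Delta(\tT)$ by $9e-3$ for $e\ge4$ and by $d^2/4+O(d)$, and asked
whether an absolute bound exists. We prove
\[
\Delta(\tT)\le\min\Bigl\{6e,\ \frac{d^2+19d+28}{8}\Bigr\},
\]
with further gains for small parameters; at $e=4$ the bound falls from
$33$ to $2$. We also answer Li's question in the negative: the direct
sum of $k$ copies of Lovitz's $27$-dimensional tensor has gap at least
$k/12$. Hence the largest gap at excess at most $e$ has order exactly
$e$. The excess bound comes from a splitting theorem, which finds a
proper symmetric subsum in every minimum CP decomposition of length at
most $2d-2$. The dimension bound comes from showing that the maximum
real Waring rank of a cubic in $d$ variables is $d^2/6+O(d)$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A symmetric tensor has two natural ranks. Its \emph{CP rank} counts the
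simple tensors needed to express it \cite{hitchcock}, and its
\emph{symmetric rank}, or \emph{Waring rank}, counts the symmetric
simple tensors needed for the same purpose. Background on both can be
found in \cite{cglm,landsberg}.

Let $\tT$ be a real symmetric tensor of order three, with CP rank
$r(\tT)$ and symmetric rank $s(\tT)$. Its \emph{essential dimension}
$d(\tT)$ is the rank of any of its flattenings. Following Li
\cite{li-upper}, we call
\[
\Delta(\tT)=s(\tT)-r(\tT)
\quad\text{and}\quad
e(\tT)=r(\tT)-d(\tT)
\]
the \emph{Comon rank gap} and the \emph{rank excess}. Both are
nonnegative.

\emph{Comon's conjecture} predicted that the gap always vanishes
\cite{cglm}. It was confirmed in several low-rank situations
\cite{friedland,zhq,seigal}, but it is false in general. The known
counterexamples rest on Shitov's method of adjoining slices
\cite{shitov2018}, whose first application contained an error
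\cite{draisma}. Real examples of orders four and six appear in
\cite{shitov2020,wangseigal}, and examples of order three in
\cite{shitov2024,lovitz}. Lovitz's tensor \cite{lovitz} has $d=27$,
$r=55$ and $s=56$. Pursuing a direct-sum strategy suggested in
\cite[Section~6]{shitov2018}, Li \cite{li-exceed} showed that two and
three copies of this tensor have gaps two and three. To our knowledge,
no larger gap has been established.

The best upper bounds known to us are those of
\cite[Theorems~3.1 and~3.4]{li-upper}. They state that
$\Delta(\tT)\le\min\{C_{ec}(e(\tT)),C_{dc}(d(\tT))\}$, where
\begin{equation}
\label{eq:old}
C_{ec}(e)=\begin{cases}0,&e\le3,\\ 9e-3,&e\ge4,\end{cases}
\qquad
C_{dc}(d)=\begin{cases}(d^2-4d+10)/3,&1\le d\le18,\\
(d^2+d+6)/4,&d\ge19.\end{cases}
\end{equation}
The same paper asks whether the gap is bounded by an absolute constant
\cite[Open Problem~7.1]{li-upper}. We are thus led to ask:
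\begin{equation}
\label{eq:question}
\textit{How far can the bounds \eqref{eq:old} be lowered, and must they
grow at all?}
\end{equation}

We give three answers to \eqref{eq:question}. First,
Theorem~\ref{thm:excess} replaces $9e-3$ by a function that never
exceeds $6e$ and equals $2,6,8,10$ at $e=4,5,6,7$. In place of the
wedge-support count of \cite{li-upper}, we show that a minimum CP
decomposition of length at most $2d-2$ splits into two symmetric parts.
This is in the spirit of the splitting theorem of Lovitz and Petrov
\cite{lovitzpetrov} for dependent families of simple tensors. Our proof
is different, and combines matroid partition with the commutation of
contractions, which also underlies the polar blocks of \cite{li-upper}.

Second, Theorem~\ref{thm:dimension} lowers $C_{dc}(d)$ for every
$d\ge1$ and halves its leading coefficient. The main input is that the
maximum real Waring rank of cubics is $d^2/6+O(d)$. The previous
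estimates \cite{bt,li-upper} have leading term $d^2/3$. The closest
result is that of Buczy\'nski and Micha{\l}ek \cite{bm}, who proved
that the maximum CP rank in format $n\times n\times n$ is
$n^2/3+O(n^{3/2})$. We borrow their principle that a decomposition of
zero with surjective differential bounds every rank. Their construction
concerns Segre varieties; ours is a different one for cubes, and has a
linear error term.

Third, Theorem~\ref{thm:lower} shows that $k$ copies of Lovitz's tensor
have gap at least $k/12$. So the gap is unbounded, and the linear order
of Theorem~\ref{thm:excess} is optimal. The obstruction inside a single
copy is due to Lovitz \cite{lovitz}, and was adapted to direct sums in
\cite{li-exceed}. What we add is a stability argument that makes it
effective for arbitrarily many copies.

Section~\ref{sec:preliminaries} collects the results that we quote, and
Section~\ref{sec:main} states the theorems with the propositions behind
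them. The three theorems are proved in Sections~\ref{sec:excess},
\ref{sec:dimension} and~\ref{sec:lower}. Section~\ref{sec:conclusions}
describes what remains open.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Ranks and essential variables}

Vector spaces have finite dimension and are real unless stated
otherwise. We regard $\tT\in\Sym^3(\set U)$ both as a symmetric
trilinear form on $\set U^*$ and as a cubic polynomial on $\set U^*$.
Juxtaposition of vectors denotes their product as polynomials, so that
$\vu^3=\vu^{\otimes3}$. Since every scalar has a cube root, $s(\tT)$ is
the least number of cubes with sum $\tT$. The smallest subspace
$\set W$ with $\tT\in\Sym^3(\set W)$ is denoted by $\Ess(\tT)$. It has
dimension $d(\tT)$, and both ranks may be computed inside it.

We use the following standard facts about a minimum CP decomposition
$\tT=\sum_i\va_i\otimes\vb_i\otimes\vc_i$; see
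\cite[Section~2]{li-upper}. Each of the three factor lists spans
$\Ess(\tT)$. The matrices $\vb_i\otimes\vc_i$ are linearly independent,
and likewise for the other two pairs of modes. Every subsum is again a
minimum decomposition. We also need the identity
\begin{equation}
\label{eq:four}
24\va\vb\vc=(\va+\vb+\vc)^3+(\va-\vb-\vc)^3+(\vb-\va-\vc)^3
+(\vc-\va-\vb)^3.
\end{equation}

\subsection{Generic and maximum Waring ranks}

Let $\Mthree(n)$ be the largest symmetric rank in $\Sym^3(\RR^n)$. The
generic complex rank \cite{ah} is $g_3(n)=\lceil(n+1)(n+2)/6\rceil$,
except that $g_3(5)=8$. We quote
\begin{gather}
\Mthree(1)=1,\qquad\Mthree(2)=3,\qquad\Mthree(3)=5,
\label{eq:classical}\\
\Mthree(4)\le7,\qquad\Mthree(n)\le2g_3(n-1)+1\quad(n\ge5).
\label{eq:li-max}
\end{gather}
For \eqref{eq:classical}, see \cite{reznick,banchi}. The estimates
\eqref{eq:li-max} are \cite[Propositions~5.2 and~6.6]{li-upper}. Put
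\[
\psi(n)=\begin{cases}0,&0\le n\le3,\\ 2g_3(n)-2n,&n\ge4.\end{cases}
\]
Then \eqref{eq:classical} and \eqref{eq:li-max} combine into
\begin{equation}
\label{eq:max-psi}
\Mthree(n)\le2n-1+\psi(n-1)\qquad(n\ge1).
\end{equation}
We use \eqref{eq:li-max} only for the bounds that involve $\psi$.

\begin{lemma}[Monotonicity]
\label{lem:psi}
The ratio $\psi(n)/n$ is nonnegative and nondecreasing for $n\ge1$.
Moreover, $\psi(n)\le(n^2-3n+6)/3$ for $n\ne5$.
\end{lemma}

\begin{proof}
Since $(n+1)(n+2)$ is $0$ or $2$ modulo $6$, we have
$g_3(n)\le(n^2+3n+6)/6$ for $n\ge1$, $n\ne5$. This gives the second
assertion. At $n=4,5,6$, the ratio $g_3(n)/n$ takes the increasing
values $5/4$, $8/5$, $5/3$. For $n\ge6$,
\[
\frac{g_3(n)}{n}\le\frac{n+4}{6}\le\frac{(n+2)(n+3)}{6(n+1)}
\le\frac{g_3(n+1)}{n+1}.\qedhere
\]
\end{proof}

\subsection{Matroid partition}

The next lemma is the matroid partition theorem \cite{ef} for two
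linear matroids.

\begin{lemma}[Partition into independent families]
\label{lem:partition}
Let $(\vx_i)_{i\in I}$ and $(\vy_i)_{i\in I}$ be finite families in two
vector spaces. Suppose that
\[
\dim\Span\{\vx_i:i\in X\}+\dim\Span\{\vy_i:i\in X\}\ge|X|
\quad\text{for all }X\subseteq I.
\]
Then $I=X\sqcup Y$ with $(\vx_i)_{i\in X}$ and $(\vy_i)_{i\in Y}$ both
linearly independent.
\end{lemma}

\section{Main results}
\label{sec:main}

Each theorem below is followed by the propositions that carry its
proof.

\subsection{Bounds controlled by rank excess}

For $e\ge0$, put $\Be(e)=\min\{6e,\psi(e)\}$.

\begin{theorem}[Rank-excess bound]
\label{thm:excess}
Every real symmetric third-order tensor $\tT$ satisfies
\[
\Delta(\tT)\le\Be\bigl(e(\tT)\bigr).
\]
\end{theorem}

The first proposition reduces the theorem to tensors with $r\ge2d-1$.

\begin{proposition}[Symmetric splitting]
\label{prop:split}
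Let $\tT=\sum_{i=1}^r\va_i\otimes\vb_i\otimes\vc_i$ be a minimum CP
decomposition of a symmetric tensor. If $r\le2d(\tT)-2$, then there is
a nonempty proper subset $S\subset\{1,\ldots,r\}$ such that
$\sum_{i\in S}\va_i\otimes\vb_i\otimes\vc_i$ is symmetric.
\end{proposition}

The second saves three cubes over termwise use of \eqref{eq:four}.

\begin{proposition}[Polarization with a saving]
\label{prop:saving}
Every nonzero real symmetric third-order tensor satisfies
$s(\tT)\le4r(\tT)-3$.
\end{proposition}

\subsection{Bounds controlled by essential dimension}

For $d\ge1$, put
\[
\Bd(d)=\min\Bigl\{\psi(d-1),\ \frac{d^2+19d+28}{8}\Bigr\}.
\]

\begin{theorem}[Essential-dimension bound]
\label{thm:dimension}
Every nonzero real symmetric third-order tensor $\tT$ satisfies
\[
\Delta(\tT)\le\Bd\bigl(d(\tT)\bigr).
\]
\end{theorem}

The second entry of the minimum comes from the following estimate.

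\begin{proposition}[Maximum real Waring rank]
\label{prop:maximum}
For every $d\ge1$,
\[
\frac{(d+1)(d+2)}{6}\le\Mthree(d)\le\frac{(d+2)(d+17)}{6}.
\]
\end{proposition}

\subsection{Growth of the gap}

Let $\tT_0\in\Sym^3(\RR^{27})$ be the tensor of
\cite[Theorem~1.1]{lovitz}, and let $\tT_0^{\oplus k}$ be the direct
sum of $k$ copies in disjoint sets of variables. By
\cite[Proposition~3.1]{li-exceed},
\begin{equation}
\label{eq:copies}
d(\tT_0^{\oplus k})=27k,\qquad r(\tT_0^{\oplus k})=55k,\qquad
e(\tT_0^{\oplus k})=28k.
\end{equation}

\begin{theorem}[Linear growth]
\label{thm:lower}
For every $k\ge1$,
\[
k/12\le\Delta(\tT_0^{\oplus k})\le k.
\]
The same holds if both ranks are taken over $\CC$.
\end{theorem}

This is a case of Proposition~\ref{prop:amplify}, which is stated after
the necessary notation in Section~\ref{sec:lower}.

\subsection{Combined form}

Theorems~\ref{thm:excess} and~\ref{thm:lower}, together with
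\eqref{eq:copies}, determine the order of the worst gap.

\begin{corollary}[Order of growth in the excess]
\label{cor:order}
For every integer $e\ge0$,
\[
\frac1{12}\Bigl\lfloor\frac e{28}\Bigr\rfloor
\le\max\{\Delta(\tT):e(\tT)\le e\}\le6e,
\]
where $\tT$ ranges over real symmetric third-order tensors of all
dimensions.
\end{corollary}

\begin{remark}[Comparison with the earlier bounds]
Clearly $\Be(e)=0$ for $e\le3$, and $\Be(e)<C_{ec}(e)$ for $e\ge4$.
Also $\Bd(d)<C_{dc}(d)$ for all $d\ge1$. For $d\le18$ with $d\ne6$,
this follows from $\psi(d-1)\le(d^2-5d+10)/3$. For $d=6$ it reads
$6<22/3$, and for $d\ge19$ it follows from $d^2>17d+16$. Some values,
rounded down, are
\[
\begin{array}{c|rrrrrr}
e&4&5&6&10&20&30\\ \hline
C_{ec}&33&42&51&87&177&267\\
\Be&2&6&8&24&114&180
\end{array}
\qquad
\begin{array}{c|rrrr}
d&5&10&50&100\\ \hline
C_{dc}&5&23&639&2526\\
\Bd&2&20&434&1491
\end{array}
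\]
\end{remark}

\section{The rank-excess bound}
\label{sec:excess}

We prove Propositions~\ref{prop:split} and~\ref{prop:saving}, and then
combine them by induction on the CP rank.

\subsection{Splitting a short decomposition}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
Let $\tT\in\Sym^3(\set U)$ and $E=\{1,\ldots,r\}$. For $X\subseteq E$,
let $\set A_X,\set B_X,\set C_X$ be the spans of the three factor lists
indexed by $X$, and let $\tT_X$ be the corresponding subsum. Put
\[
\phi(X)=\dim\set B_X+\dim\set C_X-|X|.
\]
Among the nonempty sets that minimize $\phi$, choose $S$ of largest
cardinality. Singletons have $\phi=1$, whereas
$\phi(E)=2d(\tT)-r\ge2$. Hence $S\ne E$. For nonempty
$X\subseteq E\setminus S$ we have $\phi(S\cup X)\ge\phi(S)+1$, that is,
\begin{equation}
\label{eq:slack}
\dim(\set B_{S\cup X}/\set B_S)+\dim(\set C_{S\cup X}/\set C_S)
\ge|X|+1.
\end{equation}

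Fix any $\vv\in\set U$. Factoring out $\vv$ as well lowers the first
dimension in \eqref{eq:slack} by at most one. Lemma~\ref{lem:partition}
therefore applies to the images of the $\vb_i$ modulo
$\set B_S+\RR\vv$ and of the $\vc_i$ modulo $\set C_S$. It gives a
partition $E\setminus S=X\sqcup Y$ with
\begin{equation}
\label{eq:transverse}
\set B_X\cap(\set B_S+\RR\vv)=0,\qquad\set C_Y\cap\set C_S=0.
\end{equation}
Let $\beta,\gamma\in\set U^*$ vanish on $\set B_X$ and $\set C_Y$,
respectively. The symmetry
$\tT(\cdot,\beta,\gamma)=\tT(\beta,\cdot,\gamma)$ becomes
\begin{equation}
\label{eq:key}
\sum_{i\in S}\beta(\vb_i)\gamma(\vc_i)\va_i
=\sum_{i\in S}\beta(\va_i)\gamma(\vc_i)\vb_i
+\sum_{i\in X}\beta(\va_i)\gamma(\vc_i)\vb_i.
\end{equation}
By \eqref{eq:transverse}, the restrictions of $\beta$ to
$\set B_S+\RR\vv$ and of $\gamma$ to $\set C_S$ can be prescribed
freely.

We first show that $\set A_S\subseteq\set B_S$. Suppose that
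$\va_j\notin\set B_S$ for some $j\in S$. Take $\vv=\va_j$, and choose
$\beta$ to vanish on $\set B_S$ with $\beta(\va_j)=1$. The left side of
\eqref{eq:key} is zero. The two sums on the right lie in $\set B_S$ and
$\set B_X$, so each is zero. As $\gamma$ is arbitrary on $\set C_S$, we
obtain $\sum_{i\in S}\beta(\va_i)\vb_i\otimes\vc_i=0$. This contradicts
the independence of the matrices $\vb_i\otimes\vc_i$.

Now take $\vv=0$. The first two sums in \eqref{eq:key} lie in
$\set B_S$, so the third lies in $\set B_S\cap\set B_X=0$. Thus
$\tT_S(\cdot,\beta,\gamma)=\tT_S(\beta,\cdot,\gamma)$. Since
$\set A_S\subseteq\set B_S$, both sides depend only on
$\beta|_{\set B_S}$ and $\gamma|_{\set C_S}$, which are arbitrary.
Hence $\tT_S$ is invariant under the transposition $(1\,2)$.

Finally, $\tT=\sum_i\va_i\otimes\vc_i\otimes\vb_i$ is also a minimum
decomposition, and it has the same function $\phi$. The argument above,
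with the same $S$, shows that $\tT_S$ is invariant under $(1\,3)$. These
two transpositions generate $\mathfrak S_3$.
\end{proof}

\begin{remark}
The proof works over any field. The threshold $2d-2$ cannot be replaced
by $2d-1$: the minimum decomposition
$\vx\otimes\vx\otimes\vy+\vx\otimes\vy\otimes\vx
+\vy\otimes\vx\otimes\vx$ has $d=2$, $r=3$, and no nonempty proper
symmetric subsum.
\end{remark}

\subsection{Exchanging two terms for a ternary cubic}

\begin{proof}[Proof of Proposition~\ref{prop:saving}]
A symmetric tensor of CP rank one is a cube, so let
$\tT=\sum_{i=1}^r\va_i\otimes\vb_i\otimes\vc_i$ with $r=r(\tT)\ge2$.
Choose $\xi\in\set U^*$ with $\xi(\va_1)\xi(\vb_2)\ne0$, and put
\[
\vu_1=\frac{\va_1}{\xi(\va_1)},\qquad
\vu_2=\frac{\vb_2}{\xi(\vb_2)},\qquad
\vu_3=-\vu_1-\vu_2,\qquad
\vw=\tT(\cdot,\xi,\xi).
\]
For $\alpha\in\set U^*$, evaluate $\tT$ at the three covectors
$\alpha-\alpha(\vu_\nu)\xi$, $\nu=1,2,3$. We expand the result once by
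the CP decomposition and once by symmetric trilinearity. In the second
expansion, the coefficient of $\tT(\alpha,\alpha,\xi)$ vanishes because
$\vu_1+\vu_2+\vu_3=0$. This gives the polynomial identity
\begin{multline*}
\sum_{i=1}^r\bigl(\va_i-\xi(\va_i)\vu_1\bigr)
\bigl(\vb_i-\xi(\vb_i)\vu_2\bigr)\bigl(\vc_i-\xi(\vc_i)\vu_3\bigr)\\
=\tT+(\vu_1\vu_2+\vu_1\vu_3+\vu_2\vu_3)\vw
-\tT(\xi,\xi,\xi)\,\vu_1\vu_2\vu_3.
\end{multline*}
The terms with $i=1,2$ vanish. So $\tT$ is the sum of $r-2$ products of
three linear forms and a cubic in $\vu_1,\vu_2,\vw$. By \eqref{eq:four}
and \eqref{eq:classical}, we get $s(\tT)\le4(r-2)+5$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:excess}]
Write $r,d,e$ for the invariants of $\tT$. We use induction on $r$, the
case $r=0$ being trivial.

Suppose that $r\ge2d-1$. Then $d-1\le e$ and $r\le2e+1$.
Proposition~\ref{prop:saving} gives $\Delta(\tT)\le3r-3\le6e$. By
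\eqref{eq:max-psi} and Lemma~\ref{lem:psi},
\begin{equation}
\label{eq:long}
\Delta(\tT)\le\Mthree(d)-(2d-1)\le\psi(d-1)\le\psi(e).
\end{equation}

Suppose that $r\le2d-2$. By Proposition~\ref{prop:split}, we have
$\tT=\tT_1+\tT_2$ with $\tT_1,\tT_2$ nonzero and symmetric and
$r=r(\tT_1)+r(\tT_2)$. Both $d$ and $s$ are subadditive, so
\[
e(\tT_1)+e(\tT_2)\le e,\qquad
\Delta(\tT)\le\Delta(\tT_1)+\Delta(\tT_2).
\]
By Lemma~\ref{lem:psi}, the ratio $\Be(n)/n$ is nonnegative and
nondecreasing, and $\Be(0)=0$. Therefore
$\Be(e(\tT_1))+\Be(e(\tT_2))\le\Be(e)$, and the induction hypothesis
finishes the proof.
\end{proof}

\section{Bounds controlled by essential dimension}
\label{sec:dimension}

To bound $\Mthree$, we divide the variables into blocks of three. We
then spend three cubes on each pair of blocks and nine cubes on each
block.

\subsection{A basis for three blocks}

Let $\ve_1,\ve_2,\ve_3$ be the standard basis of $\RR^3$.

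\begin{lemma}[Twenty-seven tensors]
\label{lem:basis}
There are vectors $\vp_t,\vq_t,\vp_t',\vq_t',\vp_t'',\vq_t''\in\RR^3$,
$1\le t\le3$, such that the tensors
\[
\vp_t\otimes\vq_t\otimes\ve_j,\qquad
\ve_j\otimes\vp_t'\otimes\vq_t',\qquad
\vp_t''\otimes\ve_j\otimes\vq_t''\qquad(1\le t,j\le3)
\]
form a basis of $\RR^3\otimes\RR^3\otimes\RR^3$.
\end{lemma}

\begin{proof}
The matrix
\[
\matr Y=\begin{pmatrix}0&2&1\\1&10&1\\1&1&20\end{pmatrix}
\]
has disjoint Gershgorin discs, and hence distinct real eigenvalues
$\lambda_1,\lambda_2,\lambda_3$. Choose a basis $\vb_1,\vb_2,\vb_3$
with $\vb_l^{\mathsf T}\matr Y=\lambda_l\vb_l^{\mathsf T}$. No $\vb_l$
is proportional to any $\ve_i$, because the off-diagonal entries of
$\matr Y$ are nonzero. Take $(\vp_t,\vq_t)=(\ve_t,\ve_t)$ and
$(\vp_t',\vq_t')=(\vb_t,\ve_t)$. With $\mathbf1=(1,1,1)$, let the pairs
$(\vp_t'',\vq_t'')$ be
\[
(\mathbf1,\mathbf1),\qquad\bigl((1,2,3),\mathbf1\bigr),\qquad
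\bigl(\mathbf1,(\lambda_1,\lambda_2,\lambda_3)\bigr).
\]

Let $\Theta$ be a trilinear form that annihilates all $27$ tensors. We
show that $\Theta=0$. By the first two families, the vector
$\Theta(\ve_i,\cdot,\ve_l)$ is orthogonal to $\ve_i$ and to $\vb_l$.
It therefore equals $\tau_{il}\,\ve_i\times\vb_l$ for a scalar
$\tau_{il}$. Put $\matr M=\sum_{i,l}\tau_{il}\ve_i\vb_l^{\mathsf T}$.
The kernel of the linear map $\vx\vy^{\mathsf T}\mapsto\vx\times\vy$
consists of the symmetric matrices. So the third family says that
\[
\matr M,\qquad\operatorname{diag}(1,2,3)\,\matr M,\qquad\matr M\matr Y
\]
are symmetric. The first two conditions force
$\matr M=\operatorname{diag}(m_1,m_2,m_3)$. The third then reads
$2m_1=m_2$, $m_2=m_3$, $m_3=m_1$. Thus $\matr M=0$, every $\tau_{il}$
vanishes, and $\Theta=0$.
\end{proof}

\subsection{The maximum real Waring rank}

The last step of the next proof is the regular-cancellation argument of
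\cite[Lemma~2.1]{bm}, applied to a one-parameter family.

\begin{proof}[Proof of Proposition~\ref{prop:maximum}]
Sums of $N$ cubes depend polynomially on $Nd$ parameters, while
$\dim\Sym^3(\RR^d)=d(d+1)(d+2)/6$. This gives the lower bound. For the
upper bound, put $k=\lceil d/3\rceil\le(d+2)/3$. It suffices to prove
\begin{equation}
\label{eq:blocks}
\Mthree(3k)\le9k+3\binom k2=\frac{3k(k+5)}2.
\end{equation}

Write $\set U=\RR^{3k}=\set V_1\oplus\cdots\oplus\set V_k$ with
$\dim\set V_i=3$. Let $\set N=\sum_i\Sym^2(\set V_i)\,\set U$ be the
span of the monomials that have at least two factors in one block. Then
\[
\Sym^3(\set U)/\set N\cong
\bigoplus_{i<j<l}\set V_i\otimes\set V_j\otimes\set V_l.
\]

\smallskip
\noindent\emph{Vectors inside one block.}
Given a basis $\vx,\vy,\vz$ of $\set V_i$, take the nine vectors
\[
\sqrt[3]{\omega_\sigma\omega_\tau}\,(\vx+\sigma\vy+\tau\vz),\qquad
\sigma,\tau\in\{-1,0,1\},
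\]
where $\omega_{\pm1}=1$ and $\omega_0=-2$. Their cubes sum to zero.
Indeed, $\sum_\sigma\omega_\sigma\sigma^a=0$ for $a\le1$, and every
monomial $\sigma^a\tau^b$ with $a+b\le3$ has $\min\{a,b\}\le1$. Their
squares span $\Sym^2(\set V_i)$, since no nonzero polynomial of degree
at most two vanishes on a $3\times3$ grid. If $L$ is the list of all
$9k$ such vectors, then
\begin{equation}
\label{eq:inside}
\sum_{\vv\in L}\vv^3=0,\qquad\sum_{\vv\in L}\vv^2\,\set U=\set N.
\end{equation}

\smallskip
\noindent\emph{Vectors across two blocks.}
For $i<j$ and $1\le t\le3$, choose $\vp_{ijt}\in\set V_i$ and
$\vq_{ijt}\in\set V_j$. For a fixed triple $i<j<l$, the condition
\[
\sum_t\bigl(\vp_{ijt}\vq_{ijt}\set V_l+\vp_{jlt}\vq_{jlt}\set V_i
+\vp_{ilt}\vq_{ilt}\set V_j\bigr)=\set V_i\set V_j\set V_l
\]
is the nonvanishing of a $27\times27$ determinant. By
Lemma~\ref{lem:basis}, this determinant is a nonzero polynomial in the
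chosen vectors. The product over all triples is also nonzero, so one
real choice satisfies all the conditions. Let $L'$ be the list of the
$3\binom k2$ vectors $\vw=\vp_{ijt}+\vq_{ijt}$. Modulo $\set N$, we have
$\vw^3\equiv0$ and $\vw^2\vu\equiv2\vp_{ijt}\vq_{ijt}\vu$ for all
$\vu\in\set U$. Hence
\begin{equation}
\label{eq:across}
\sum_{\vw\in L'}\vw^3\in\set N,\qquad
\set N+\sum_{\vw\in L'}\vw^2\,\set U=\Sym^3(\set U).
\end{equation}

\smallskip
\noindent\emph{Covering a neighborhood of zero.}
For $\varepsilon\in\RR$, $u=(\vu_{\vv})\in\set U^{L}$ and
$y=(\vy_{\vw})\in\set U^{L'}$, define
\[
\Phi_\varepsilon(u,y)=\sum_{\vv\in L}
\bigl(3\vv^2\vu_{\vv}+3\varepsilon\vv\vu_{\vv}^2
+\varepsilon^2\vu_{\vv}^3\bigr)+\sum_{\vw\in L'}(\vw+\vy_{\vw})^3.
\]
By \eqref{eq:inside} and \eqref{eq:across}, there is $u^0$ with
$\Phi_0(u^0,0)=0$, and the differential of $\Phi_0$ at $(u^0,0)$ is
surjective. So the polynomial map
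$(\varepsilon,u,y)\mapsto(\varepsilon,\Phi_\varepsilon(u,y))$ is a
submersion at $(0,u^0,0)$, and its image contains a neighborhood of
$(0,0)$. Consequently, for some $\varepsilon\ne0$, the image of
$\Phi_\varepsilon$ contains a neighborhood of zero. For this
$\varepsilon$, the first identity in \eqref{eq:inside} gives
\[
\Phi_\varepsilon(u,y)=\varepsilon^{-1}\sum_{\vv\in L}
(\vv+\varepsilon\vu_{\vv})^3+\sum_{\vw\in L'}(\vw+\vy_{\vw})^3,
\]
which is a sum of $|L|+|L'|$ real cubes. Every cubic has a nonzero
multiple in that neighborhood, and \eqref{eq:blocks} follows.
\end{proof}

\subsection{Assembly of the bounds}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}]
Put $d=d(\tT)$. If $r(\tT)\ge2d-1$, then \eqref{eq:long} gives
$\Delta(\tT)\le\psi(d-1)$. Otherwise $e(\tT)\le d-2$, and the same
bound follows from Theorem~\ref{thm:excess} and Lemma~\ref{lem:psi}.
Next, Proposition~\ref{prop:saving} gives $r(\tT)\ge(s(\tT)+3)/4$. By
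Proposition~\ref{prop:maximum},
\[
\Delta(\tT)\le\frac34\bigl(s(\tT)-1\bigr)
\le\frac{(d+2)(d+17)}8-\frac34=\frac{d^2+19d+28}8.\qedhere
\]
\end{proof}

\section{Linear growth under direct sums}
\label{sec:lower}

In this section the ground field $\FF$ is $\RR$ or $\CC$. We show that
a decomposition with $c$ more terms than the substitution bound can
avoid Lovitz's obstruction in at most $12c$ copies.

\subsection{Symmetric adjoins}

For $\nu=1,2,3$, let $\iota_\nu(\vu\otimes\matr M)$ be the tensor
obtained by inserting the vector $\vu$ in position $\nu$ of the matrix
$\matr M$. Let $\tens F\in\Sym^3(\set V_0)$, and let
$\matr M_1,\ldots,\matr M_m\in\Sym^2(\set V_0)$ be independent rank-one
matrices with span $\set K_0$. Take a new space $\set Z_0$ with basis
$\vz_1,\ldots,\vz_m$. Shitov's \emph{symmetric adjoin}
\cite{shitov2018} of these data is
\begin{equation}
\label{eq:adjoin}
\tens H=\tens F+\sum_{\nu=1}^3\sum_{j=1}^m
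\iota_\nu(\vz_j\otimes\matr M_j)\in\Sym^3(\set V_0\oplus\set Z_0).
\end{equation}
Put $\set J_0=\sum_\nu\iota_\nu(\set V_0\otimes\set K_0)$ and
$\set A_0=\tens F+\set J_0$. We call the adjoin \emph{cube-avoiding} if
$\set A_0$ contains neither zero nor a cube. In that case
$\set A_0\cap\set J_0=\varnothing$.

\begin{proposition}[Amplification]
\label{prop:amplify}
If the adjoin \eqref{eq:adjoin} is cube-avoiding, then
\[
s(\tens H^{\oplus k})\ge(3m+1)k+k/12\qquad(k\ge1).
\]
\end{proposition}

We need two known facts. The first is an instance of the substitution
method; see \cite[Lemma~5]{shitov2018} and \cite[Lemma~3.4]{lovitz}.

\begin{lemma}[Substitution]
\label{lem:substitution}
Suppose that an adjoin on $\set V\oplus\set Z$ is written as
$\sum_{i\in E}\vh_i^3$. Then there are disjoint sets
$I_1,I_2,I_3\subseteq E$, each of size $\dim\set Z$, and linear maps
$\pi_1,\pi_2,\pi_3:\set V\oplus\set Z\to\set V$, each the identity on
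$\set V$, such that $\pi_\nu\vh_i=0$ for $i\in I_\nu$.
\end{lemma}

The second is \cite[Lemma~3.7]{lovitz}.

\begin{lemma}[Rank-one tensors in the affine space]
\label{lem:plane}
Let the adjoin be cube-avoiding, and let
$\vx_1\otimes\vx_2\otimes\vx_3\in\set A_0$. Then
$\set P=\Span\{\vx_1,\vx_2,\vx_3\}$ has dimension two, and one of the
following holds:
\begin{enumerate}
\item[(a)] $\set K_0\cap\Sym^2(\set P)=0$;
\item[(b)] $\set K_0\cap\Sym^2(\set P)=\FF\vx^2$ for some $\vx\ne0$,
and exactly one of $\vx_1,\vx_2,\vx_3$ is proportional to $\vx$.
\end{enumerate}
\end{lemma}

\subsection{Two lemmas on direct sums}

Let $\set V=\bigoplus_t\set V_t$. We say that a subspace of $\set V$
\emph{touches} $t$ if it contains a vector whose $t$-component is
nonzero and which has at most one other nonzero component.

\begin{lemma}[Touched indices]
\label{lem:touch}
A subspace of dimension $c$ touches at most $2c$ indices.
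\end{lemma}

\begin{proof}
Consider the vectors of the subspace that have at most two nonzero
components. At most $c$ of them suffice to span all the others. Every
touched index lies in the support of one of these.
\end{proof}

The next lemma says that a nearly minimal spanning family of rank-one
matrices respects most blocks.

\begin{lemma}[Block stability]
\label{lem:stability}
Let $\set D_t\subseteq\set V_t\otimes\set V_t$ be subspaces. Let
$(\matr N_i)$ be a finite family in $\set V\otimes\set V$ of matrices
of rank at most one, whose span $\set R$ contains
$\bigoplus_t\set D_t$ with codimension at most $c$. Then, for all but
at most $4c$ indices $t$, there is a linear map
$\rho_t:\set R\to\set D_t$ that is the identity on $\set D_t$, vanishes
on $\set D_u$ for $u\ne t$, and satisfies
$\rho_t(\matr N_i)\in\{0,\matr N_i\}$ for every $i$.
\end{lemma}

\begin{proof}
Choose at most $c$ of the $\matr N_i$ that span a complement $\set C$
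of $\bigoplus_t\set D_t$ in $\set R$. Then
$\set C\subseteq\set X\otimes\set Y$ for subspaces
$\set X,\set Y\subseteq\set V$ of dimension at most $c$. Let the
$\rho_t$ be the projections defined by
$\set R=\set C\oplus\bigoplus_t\set D_t$. By Lemma~\ref{lem:touch}, all
but at most $4c$ indices are touched by neither $\set X$ nor $\set Y$.
Fix such a $t$. In particular, $\set V_t$ injects into $\set V/\set X$.

Let $\matr N_i=\vx\otimes\vy$, put $\matr D_u=\rho_u(\matr N_i)$, and
suppose that $\matr D_t\ne0$. We have
$\matr N_i-\sum_u\matr D_u\in\set X\otimes\set Y$. Reduce the first
factor modulo $\set X$, which we indicate by a bar, and project the
second factor to $\set V_u$. This gives
\[
\overline{\vx}\otimes\vy_u=\overline{\matr D}_u\quad\text{for every }u.
\]
Since $\overline{\matr D}_t\ne0$, we have
$\overline{\vx}=\overline{\vv}$ for some nonzero $\vv\in\set V_t$. If
$\vy_u\ne0$ for some $u\ne t$, then also
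$\overline{\vx}=\overline{\vw}$ with $\vw\in\set V_u$. The vector
$\vv-\vw\in\set X$ would show that $\set X$ touches $t$. Hence
$\vy\in\set V_t$. The same argument with $\set Y$ gives
$\vx\in\set V_t$. Now
$\overline{\vx}\otimes\vy=\overline{\matr D}_t$ and injectivity yield
$\matr N_i=\matr D_t$.
\end{proof}

\subsection{The residual tensor}

From now on, $\tens H$ is cube-avoiding and
$\tT=\tens H^{\oplus k}=\sum_{t=1}^k\tens H_t$. A subscript $t$ marks
the data of the $t$th copy. Put $\set U_t=\set V_t\oplus\set Z_t$,
$\set V=\bigoplus_t\set V_t$ and $\set Z=\bigoplus_t\set Z_t$. Then
$\tT$ is an adjoin on $\set V\oplus\set Z$. Fix a decomposition
\[
\tT=\sum_{i\in E}\vh_i^3,\qquad|E|=(3m+1)k+c,\qquad c\in\mathbb Z,
\]
and apply Lemma~\ref{lem:substitution}. The set
$J=E\setminus(I_1\cup I_2\cup I_3)$ has $k+c$ elements. Define
\[
\tP_t=(\pi_1\otimes\pi_2\otimes\pi_3)\tens H_t
=\tens F_t+\sum_{\nu,j}\iota_\nu(\pi_\nu\vz_{tj}\otimes\matr M_{tj})
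\]
and
\[
\tR=\sum_{t=1}^k\tP_t
=\sum_{i\in J}\pi_1\vh_i\otimes\pi_2\vh_i\otimes\pi_3\vh_i.
\]
Write $\tR_{uvw}$ for the component of $\tR$ in
$\set V_u\otimes\set V_v\otimes\set V_w$. It vanishes when $u,v,w$ are
distinct, and $\tP_t$ is the sum of the components with at least two
indices equal to $t$. Moreover,
\begin{equation}
\label{eq:components}
\tR_{ttt}\in\set A_t,\qquad
\tR_{utt}\in\set V_u\otimes\set K_t\quad(u\ne t),
\end{equation}
and similarly for $\tR_{tut}$ and $\tR_{ttu}$. In particular,
$\tR_{ttt}\notin\set J_t$. Let $G$ be the set of those $t$ for which
$\tP_t$ has rank one and belongs to $\set A_t$.

\begin{lemma}[Most residual blocks have rank one]
\label{lem:residual}
We have $c\ge0$ and $|G|\ge k-6c$.
\end{lemma}

\begin{proof}
Let $\set X_\nu\subseteq\set V$ consist of the contractions of $\tR$ in
the two modes other than $\nu$. Then $\dim\set X_\nu\le|J|=k+c$.

Since $\tR_{ttt}\notin\set V_t\otimes\set K_t$, some
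$\theta\in(\set V_t\otimes\set V_t)^*$ vanishes on $\set K_t$ and
satisfies $(\id\otimes\theta)\tR_{ttt}\ne0$. Extend $\theta$ by zero on
the other blocks. By \eqref{eq:components},
$(\id\otimes\theta)\tR=(\id\otimes\theta)\tR_{ttt}$. The same applies
in each mode, so we may fix nonzero vectors
$\vx_{\nu,t}\in\set X_\nu\cap\set V_t$. It follows that $c\ge0$, and
that the image of $\set X_\nu$ in
$\bigoplus_t(\set V_t/\FF\vx_{\nu,t})$ has dimension at most $c$. By
Lemma~\ref{lem:touch}, the three images together touch at most $6c$
indices. We show that every other index $t$ lies in $G$. Write
$\vx_\nu=\vx_{\nu,t}$. By the choice of $t$,
\begin{equation}
\label{eq:short}
\text{every vector of }\set X_\nu\cap(\set V_t+\set V_u)
\text{ has its $t$-component in }\FF\vx_\nu.
\end{equation}

Let $u\ne t$. Contracting mode $1$ of $\tR$ with an element of
$\set V_u^*$ and mode $3$ with an element of $\set V_t^*$ gives a
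vector of $\set X_2\cap(\set V_t+\set V_u)$. Its $t$-component is the
corresponding contraction of $\tR_{utt}$. By \eqref{eq:short},
$\tR_{utt}\in\set V_u\otimes\vx_2\otimes\set V_t$. Exchanging the roles
of modes $2$ and $3$, we conclude that
$\tR_{utt}\in\set V_u\otimes\vx_2\otimes\vx_3$.

Put $\epsilon_1=1$ if $\vx_2\otimes\vx_3\in\set K_t$, and
$\epsilon_1=0$ otherwise. Define $\epsilon_2$ and $\epsilon_3$ in the
same way from the other two pairs. By \eqref{eq:components}, if
$\epsilon_1=0$, then $\tR_{utt}=0$ for all $u\ne t$. In either case,
whenever $\theta\in(\set V_t\otimes\set V_t)^*$ satisfies
$\epsilon_1\theta(\vx_2\otimes\vx_3)=0$, the vector
$(\id\otimes\theta)\tR$ lies in $\set V_t$. By \eqref{eq:short}, it
lies in $\FF\vx_1$. Therefore
\[
\tR_{ttt}\in\vx_1\otimes\set V_t\otimes\set V_t
+\epsilon_1\,\set V_t\otimes\vx_2\otimes\vx_3,
\]
and the analogous statements hold in modes $2$ and $3$. In bases that
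begin with $\vx_1$, $\vx_2$ and $\vx_3$, respectively, the three
statements give
\[
\tR_{ttt}=\lambda\,\vx_1\otimes\vx_2\otimes\vx_3
+\epsilon_1\,\vy_1\otimes\vx_2\otimes\vx_3
+\epsilon_2\,\vx_1\otimes\vy_2\otimes\vx_3
+\epsilon_3\,\vx_1\otimes\vx_2\otimes\vy_3
\]
with $\lambda\in\FF$ and $\vy_\nu\in\set V_t$. The last three terms lie
in $\set J_t$, so the first does not. Hence $\lambda\ne0$ and
$\epsilon_1=\epsilon_2=\epsilon_3=0$. All mixed components of $\tP_t$
then vanish, and
$\tP_t=\tR_{ttt}=\lambda\,\vx_1\otimes\vx_2\otimes\vx_3$.
\end{proof}

\subsection{Rigid pairs of modes}

For $t\in G$, write $\tP_t=\vx_1\otimes\vx_2\otimes\vx_3$ and apply
Lemma~\ref{lem:plane}. In case (a), call a pair of modes \emph{rigid
at $t$} if its two factors are independent. In case (b), call it rigid
at $t$ if one of its factors is proportional to $\vx$. In both cases
the factors of a rigid pair are independent, and at least two of the
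three pairs are rigid.

The final paragraph of the next proof is Lovitz's single-copy argument
\cite[proof of Theorem~3.2]{lovitz}; see also its local form in
\cite[Section~3]{li-exceed}.

\begin{lemma}[Few blocks are rigid]
\label{lem:rigid}
Each pair of modes is rigid at no more than $4c$ indices $t\in G$.
\end{lemma}

\begin{proof}
After permuting the data $(\pi_\nu,I_\nu)$, we may assume that the pair
is $\{2,3\}$. Put $\tS_t=(\id\otimes\pi_2\otimes\pi_3)\tens H_t$. This
tensor lies in $\set U_t\otimes\set V\otimes\set V$, and
\begin{align}
\tS_t&=\tP_t+\sum_j(\vz_{tj}-\pi_1\vz_{tj})\otimes\matr M_{tj},
\label{eq:St}\\
\sum_{t=1}^k\tS_t
&=\sum_{i\in I_1\cup J}\vh_i\otimes\pi_2\vh_i\otimes\pi_3\vh_i.
\label{eq:S}
\end{align}
Let $\set D_t\subseteq\set V\otimes\set V$ be the space of contractions
of $\tS_t$ in mode $1$. Let $\set R_0$ be the span of the matrices
$\pi_2\vh_i\otimes\pi_3\vh_i$ for $i\in I_1\cup J$. Then
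$\dim\set R_0\le(m+1)k+c$. Since the $\set U_t$ are independent,
\eqref{eq:S} shows that $\set R_0$ contains every $\set D_t$.

We record three properties of $\set D_t$. First,
$\set D_t\subseteq\set V_t\otimes\set V+\set V\otimes\set V_t$, by the
form of $\tens H_t$. Second, $\set D_t$ contains $\set K_t$, as we see
by contracting \eqref{eq:St} with functionals that vanish on $\set V$.
Third, the projection of $\set D_t$ to $\set V_t\otimes\set V_t$ is
strictly larger than $\set K_t$. Otherwise
$\tP_t=(\pi_1\otimes\id\otimes\id)\tS_t$ would give
$\tR_{ttt}\in\set V_t\otimes\set K_t$.

Let $p$ be the projection of $\set V$ onto $\bigoplus_{t\in G}\set V_t$
along the other blocks. By the first property, $p\otimes p$ annihilates
$\sum_{t\notin G}\set D_t$. Projecting to the diagonal blocks and using
all three properties, we see that this sum has dimension at least
$(m+1)(k-|G|)$. Hence the matrices
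\[
\matr N_i=p\pi_2\vh_i\otimes p\pi_3\vh_i\qquad(i\in I_1\cup J)
\]
span a space $\set R$ of dimension at most $(m+1)|G|+c$. For $t\in G$,
equation \eqref{eq:St} gives
\[
\set D_t=\set K_t\oplus\FF(\vx_2\otimes\vx_3)
\subseteq\set V_t\otimes\set V_t.
\]
So $\set R$ contains $\bigoplus_{t\in G}\set D_t$ with codimension at
most $c$, and \eqref{eq:S} becomes
\[
\sum_{t\in G}\tS_t=\sum_{i\in I_1\cup J}\vh_i\otimes\matr N_i.
\]
By Lemma~\ref{lem:stability}, a map $\rho_t$ exists for all but at most
$4c$ indices $t\in G$. Fix such a $t$. It remains to show that
$\{2,3\}$ is not rigid at $t$. Applying $\id\otimes\rho_t$ to the last
identity gives
\[
\tS_t=\sum_{i\in E_t}\vh_i\otimes\matr N_i,\qquad
\matr N_i=\lambda_i\,\vx_2\otimes\vx_3+\matr D_i,\quad
\matr D_i\in\set K_t,
\]
for some $E_t\subseteq I_1\cup J$. Comparing with \eqref{eq:St} modulo
$\set K_t$, we find $\vx_1=\sum_{i\in E_t}\lambda_i\vh_i$. The maps
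$p\pi_2$ and $p\pi_3$ fix $\vx_1\in\set V_t$, so
\begin{equation}
\label{eq:x1}
\vx_1=\sum_{i\in E_t}\lambda_i\,p\pi_2\vh_i
=\sum_{i\in E_t}\lambda_i\,p\pi_3\vh_i.
\end{equation}

Suppose that $\{2,3\}$ is rigid at $t$, and let $\lambda_i\ne0$. Since
$\matr D_i$ is symmetric, we have
$p\pi_2\vh_i\wedge p\pi_3\vh_i=\lambda_i\,\vx_2\wedge\vx_3\ne0$. Both
factors of $\matr N_i$ thus lie in the plane $\set P$ of
Lemma~\ref{lem:plane}, and
$\matr D_i\in\set K_t\cap\Sym^2(\set P)$. In case (a), it follows that
$\matr N_i=\lambda_i\,\vx_2\otimes\vx_3$. Then \eqref{eq:x1} gives
$\vx_1\in\FF\vx_2\cap\FF\vx_3=0$, which is impossible. In case (b),
suppose that $\vx_2$ is proportional to $\vx$; the case of $\vx_3$ is
the same. Then $\matr N_i\in\vx\otimes\set P$, so
$p\pi_2\vh_i\in\FF\vx$. By \eqref{eq:x1}, $\vx_1$ is a second factor
proportional to $\vx$, contrary to (b).
\end{proof}

\subsection{Completion of the proof}

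\begin{proof}[Proof of Proposition~\ref{prop:amplify}]
Every $t\in G$ has at least two rigid pairs, so Lemma~\ref{lem:rigid}
gives $2|G|\le3\cdot4c$. By Lemma~\ref{lem:residual},
$k\le|G|+6c\le12c$. Thus every decomposition of $\tens H^{\oplus k}$
into cubes has at least $(3m+1)k+k/12$ terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By \cite[Theorem~1.1 and Section~4]{lovitz}, the tensor $\tT_0$ is a
rational adjoin with $\dim\set V_0=9$ and $m=18$. It is cube-avoiding
over $\CC$, and hence over $\RR$, and $s(\tT_0)=56$ over both fields.
Proposition~\ref{prop:amplify} and subadditivity give
\[
55k+k/12\le s(\tT_0^{\oplus k})\le56k.
\]
The equality $r(\tT_0^{\oplus k})=55k$ in \eqref{eq:copies} holds over
both fields, and the theorem follows.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

We have lowered both upper bounds of \cite{li-upper} and shown that no
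absolute bound on the Comon rank gap exists. In terms of the rank
excess, the order of growth is now known, although the constants $6$
and $1/336$ in Corollary~\ref{cor:order} are far apart. We have not
enlarged the range $e\le3$ in which the gap vanishes, and we do not
know whether the bound $2$ at $e=4$ is attained. Nor do we know whether
$\Delta(\tT_0^{\oplus k})=k$ for all $k$, as is the case for $k\le3$
\cite{lovitz,li-exceed}.

In terms of the essential dimension, the largest gap lies between
$d/324-O(1)$ and $d^2/8+O(d)$. By Proposition~\ref{prop:maximum},
better estimates for the maximum Waring rank can affect only the linear
term of our upper bound. The following question therefore calls for a
different method.

\begin{problem}
Is there a constant $C$ such that $\Delta(\tT)\le C\,d(\tT)$ for all
real symmetric third-order tensors $\tT$?
\end{problem}

\end{document}
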